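\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{B\l{}ocki's conjecture for three-dimensional\\ and for totally positive zonoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

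\begin{abstract}
B\l{}ocki conjectured that the cube minimizes the normalized Bergman kernel of
the tube domain over a symmetric convex body. Mastrantonis and Rubinstein proved
this in the plane. We prove it for every zonoid in $\R^3$, and in every dimension
for the zonoids generated by a weak Chebyshev system, a class whose planar members
are all the symmetric convex bodies. The three-dimensional result comes from a
sharp lower bound for the Bergman kernel in terms of the volumes of the body and
of its projection body, valid for all symmetric convex bodies in $\R^3$. It also
gives the conjecture for all such bodies up to a factor less than $1.14$. For
arbitrary zonoids in $\R^n$ we obtain the constant $2^{-n/2}$, between Nazarov's
$(\pi^2/16)^n$ and the conjectured $(\pi/4)^n$. The conjecture in its full
generality remains open.
\end{abstract}

\tableofcontents

\section{Introduction}

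This article concerns sharp lower bounds for Bergman kernels of tube domains in
dimensions greater than two. The link between the complex and the convex side is
the Kobayashi indicatrix of the tube. Its volume is an average of mixed volumes in
$\R^{2n}$, and we estimate these with no loss for the cube. A single result from
several complex variables is used, and the rest is convex geometry and linear
algebra.

\subsection{B\l{}ocki's conjecture}

Throughout, $K\subset\R^n$ is a symmetric convex body (compact, with non-empty
interior, and $K=-K$), $|K|$ is its volume, and $h_K$ is its support function. Let
\[
T_K:=\R^n+i\,\mathrm{int}\,K\subset\C^n
\]
be the tube over $K$. The Bergman kernel of a domain $\Omega\subset\C^n$ is given
on the diagonal by
\[
\B_\Omega(w,w)=\sup\Big\{|f(w)|^2:\ f \text{ holomorphic in }\Omega,\
\int_\Omega|f|^2\le1\Big\}.
\]
In his proof of the Bourgain--Milman inequality, Nazarov \cite{Naz} showed that
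\begin{equation}\label{NazEq}
|K|^2\,\B_{T_K}(0,0)\ge(\pi^2/16)^n .
\end{equation}
B\l{}ocki \cite{Bl14,Bl15} gave another proof and proposed the sharp form.

\begin{conjecture}[B\l{}ocki]\label{BlockiConj}
For a symmetric convex body $K\subset\R^n$,
\[
|K|^2\,\B_{T_K}(0,0)\ge(\pi/4)^n ,
\]
which is the value attained by $[-1,1]^n$.
\end{conjecture}

This is the case $p=1$ of the symmetric $L^p$-Mahler conjecture of
Berndtsson--Mastrantonis--Rubinstein \cite{BMR}, and
Mastrantonis--Rubinstein \cite{MR} established it for $n=2$ by sliding the vertices
of polygons. The case $p=\infty$ is Mahler's conjecture. That was proved for
zonoids by Reisner \cite{Rei} and for $n=3$ by Iriyeh--Shibata \cite{IS}, and a
proof in all dimensions was recently announced by OpenAI \cite{OAI}. These results
are not known to imply Conjecture \ref{BlockiConj}, and we do not use them. The
limit $p\to0$ is the symmetric strong slicing conjecture, which is open; see
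Kipp--Milman \cite{KM}. For $n\ge3$ we know of no published improvement of
\eqref{NazEq}, even for zonoids.

We do not prove Conjecture \ref{BlockiConj} in general. We prove it for two
classes of bodies that extend the planar case, and we narrow the gap in two others.

\subsection{Dimension three}

The \emph{projection body} $\Pi K$ is the convex body whose support function at a
unit vector $u$ is the $(n-1)$-volume of the projection of $K$ to $u^\perp$. A
\emph{zonoid} is a limit of Minkowski sums of segments. Every symmetric convex
body in the plane is a zonoid. Set
\begin{equation}\label{cDef}
c:=10-\frac{96}{\pi^2}=0.2731\ldots
\end{equation}

\begin{theorem}\label{MainThm}
For a symmetric convex body $K\subset\R^3$,
\[
\Big((1-c)\,|K|^2+c\,\frac{|\Pi K|}{8}\Big)\,\B_{T_K}(0,0)\ \ge\ (\pi/4)^3 .
\]
Parallelepipeds give equality. In particular, Conjecture \ref{BlockiConj} holds for
$K$ whenever $|\Pi K|\le8|K|^2$.
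\end{theorem}

Saroglou \cite{Sar}, confirming a conjecture of Brannen \cite{Bra}, proved that
\begin{equation}\label{SarEq}
|\Pi Z|\le 8|Z|^2\qquad\text{for every zonoid }Z\subset\R^3 .
\end{equation}
Together with Theorem \ref{MainThm} this gives:

\begin{corollary}\label{ZonoidCor}
Conjecture \ref{BlockiConj} holds for every zonoid in $\R^3$.
\end{corollary}

For an arbitrary symmetric body, \eqref{NazEq} gives $0.484\ldots$ times the
conjectured value when $n=3$. Theorem \ref{MainThm} recovers most of the rest.

\begin{corollary}\label{AllCor}
For a symmetric convex body $K\subset\R^3$,
\[
|K|^2\,\B_{T_K}(0,0)\ \ge\ \frac{(\pi/4)^3}{6-48/\pi^2}\ >\ 0.879\,(\pi/4)^3 .
\]
\end{corollary}

\begin{remark}\label{BrannenRem}
Brannen \cite{Bra} also conjectured that $|\Pi K|\le9|K|^2$ for all symmetric
$K\subset\R^3$. Given that inequality, the denominator in Corollary \ref{AllCor}
becomes $\frac94-\frac{12}{\pi^2}=1.0341\ldots$. This is exactly what our method
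yields for the octahedron (Proposition \ref{OctProp}). So no estimate for the
volume of the indicatrix can, by itself, prove Conjecture \ref{BlockiConj} for all
bodies in $\R^3$.
\end{remark}

\subsection{Zonoids in all dimensions}

\begin{definition}
A convex body $Z\subset\R^n$ is a \emph{totally positive zonoid} if
\[
h_Z(y)=\int_0^1|\langle\gamma(t),y\rangle|\,dt
\]
for an integrable $\gamma:[0,1]\to\R^n$ such that
$\det(\gamma(t_1),\ldots,\gamma(t_n))\ge0$ whenever $t_1<\cdots<t_n$.
\end{definition}

In other words, the coordinates of $\gamma$ form a weak Chebyshev system, and
$Z=\{\int_0^1 u\gamma\,dt:|u|\le1\}$ is the body of the associated Markov moment
problem. Examples are parallelotopes, cyclic zonotopes with any number of
generators, and the bodies generated by $w(t)(1,t,\ldots,t^{n-1})$ for a weight
$w\ge0$. Every symmetric convex body in the plane is of this type, as one sees by
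listing its generating directions counterclockwise in a half-plane.

\begin{theorem}\label{TPThm}
Conjecture \ref{BlockiConj} holds for totally positive zonoids in every dimension.
\end{theorem}

For $n=2$ this is a new proof of the symmetric planar theorem of \cite{MR}.
Without positivity we obtain a weaker constant.

\begin{theorem}\label{L2Thm}
For a zonoid $Z\subset\R^n$ centered at the origin,
$|Z|^2\,\B_{T_Z}(0,0)\ge2^{-n/2}$.
\end{theorem}

For comparison, $\pi^2/16=0.616\ldots$, $2^{-1/2}=0.707\ldots$, and
$\pi/4=0.785\ldots$.

\subsection{Ideas from the proofs}

The starting point is B\l{}ocki's \cite{Bl14,Bl15}. The Bergman kernel of a convex
domain is at least the reciprocal of the volume of its Kobayashi indicatrix. For
$T_K$ the indicatrix lies in $\frac4\pi(K+iK)$, and this gives \eqref{NazEq}. When
$n=1$ the inclusion replaces a disc by a circumscribed square, and that accounts
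for the missing factor $4/\pi$ in each dimension.

We work with the indicatrix itself. It is a Minkowski average of the rotated
copies $e^{i\theta}K\subset\C^n$, so its volume is the mean of a mixed volume that
depends on $2n$ directions in the plane. This mixed volume is convex in each
direction, whereas the corresponding quantity for the cube is linear as long as
the direction does not cross another one. We may therefore move an isolated
direction until it merges with a neighbor. This plays the role that Mahler's
sliding has in \cite{MR}, but the body stays fixed and only auxiliary directions
move. For $n=3$ the process has just two non-trivial end states. One gives
$|K|^2$. The other gives $|\Pi K|$, by a formula that goes back to Schneider's work
on higher-order difference bodies \cite{Sch70}.

For zonoids, the problem reduces to comparing two norms of a translation-invariant
determinantal polynomial: its mean on the torus, and the sum of the absolute values
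of its coefficients. In the totally positive case the polynomial splits, without
cancellation, into products of differences of variables. This is a form of the
Temperley--Lieb positivity of Rhoades--Skandera \cite{RS} and Lam \cite{Lam}, and
we prove the version we need directly. In the general case we use translation
invariance and Parseval's identity.

\medskip
\noindent\textbf{Organization.}
Section \ref{IndSection} expresses the volume of the indicatrix through mixed
volumes (Lemma \ref{VolLemma}). Section \ref{ThreeSection} treats dimension three.
The merging inequality is Lemma \ref{MergeLemma}, Theorem \ref{MainThm} and
Corollary \ref{AllCor} are proved in \S\ref{ThreeFinish}, and the octahedron is
computed in \S\ref{OctSection}. Section \ref{ZonSection} proves Theorems
\ref{TPThm} and \ref{L2Thm}.

\section{A formula for the volume of the indicatrix}\label{IndSection}

\subsection{The indicatrix of a tube}

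Let $\D$ be the open unit disc. The Kobayashi indicatrix at the origin of a domain
$\Omega\ni0$ is
\[
I(\Omega):=\{\varphi'(0):\ \varphi:\D\to\Omega\text{ holomorphic},\ \varphi(0)=0\}.
\]
Our one input from complex analysis is the following theorem of B\l{}ocki
\cite{Bl14}; see also \cite[\S1]{BZ}.

\begin{theorem}\label{SuitaThm}
For a bounded convex domain $\Omega\subset\C^n$ containing the origin,
$\B_\Omega(0,0)\ge1/|I(\Omega)|$.
\end{theorem}

Define the compact convex set
\begin{equation}\label{IKDef}
I_K:=\Big\{\frac1\pi\int_0^{2\pi}e^{i\theta}u(\theta)\,d\theta:\
u:[0,2\pi]\to K\text{ measurable}\Big\}\subset\C^n .
\end{equation}

\begin{lemma}\label{BILemma}
$\B_{T_K}(0,0)\ge1/|I_K|$.
\end{lemma}

\begin{proof}
Let $\varphi:\D\to T_K$ be holomorphic with $\varphi(0)=0$. For $0<r<1$, the power
series of $\varphi$ gives
\[
r\varphi'(0)=\frac1\pi\int_0^{2\pi}e^{i(\frac\pi2-\theta)}\,
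\mathrm{Im}\,\varphi(re^{i\theta})\,d\theta\ \in\ I_K .
\]
Letting $r\to1$ shows $I(T_K)\subset I_K$. Apply Theorem \ref{SuitaThm} to
$\Omega_R:=T_K\cap\{|\mathrm{Re}\,z|<R\}$, whose indicatrix is contained in
$I(T_K)$. By Ramadanov's theorem on increasing unions of domains,
$\B_{\Omega_R}(0,0)\to\B_{T_K}(0,0)$ as $R\to\infty$.
\end{proof}

\begin{remark}\label{ClosureRem}
In fact $I_K$ is the closure of $I(T_K)$. Replacing $u(\theta)$ by
$\frac12(u(\theta)-u(\theta+\pi))$ does not change the integral in \eqref{IKDef}, so
$u$ may be taken with mean zero. For $r<1$, the Poisson integral of
$\theta\mapsto ru(\frac\pi2-\theta)$ is then the imaginary part of a holomorphic map
$\varphi:\D\to T_K$ with $\varphi(0)=0$, and $\varphi'(0)$ is $r$ times that integral.
\end{remark}

\subsection{Mixed volumes of rotated copies}

Identify $\C^n$ with $\R^n\times\R^n$. For $\xi=(\alpha,\beta)\in\R^2$ put
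\[
\xi K:=\{(\alpha x,\beta x):x\in K\}\subset\R^{2n},
\]
and write $\xi_\theta:=(\cos\theta,\sin\theta)$. For $\xi_1,\ldots,\xi_{2n}\in\R^2$
define
\[
\V(\xi_1,\ldots,\xi_{2n}):=V(\xi_1K,\ldots,\xi_{2n}K),
\]
where $V$ is the mixed volume in $\R^{2n}$. We write $\xi[k]$ for $k$ copies of
$\xi$, and refer to \cite[Chapter 5]{Sch14} for the basic properties of mixed
volumes.

\begin{lemma}\label{VolLemma}
If $\theta_1,\ldots,\theta_{2n}$ are independent and uniform in $[0,\pi)$, then
\[
|I_K|=4^n\,\E\,\V(\xi_{\theta_1},\ldots,\xi_{\theta_{2n}}).
\]
\end{lemma}

\begin{proof}
By \eqref{IKDef} and the symmetry of $K$,
$h_{I_K}=\frac2\pi\int_0^\pi h_{\xi_\theta K}\,d\theta$. Hence $I_K$ is the
Hausdorff limit of $\frac2N\sum_{k=1}^N\xi_{\pi k/N}K$. Expand the volume of this
sum in mixed volumes and let $N\to\infty$.
\end{proof}

\begin{lemma}\label{PropLemma}
The function $\V$ is symmetric in its arguments, and:
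\begin{itemize}
\item[(i)] it is a seminorm in each argument;
\item[(ii)] $\V(A\xi_1,\ldots,A\xi_{2n})=|\det A|^n\,\V(\xi_1,\ldots,\xi_{2n})$ for
$A\in GL(2,\R)$;
\item[(iii)] it vanishes if $n+1$ of its arguments are parallel;
\item[(iv)] $\V(e_1[n],e_2[n])=\binom{2n}{n}^{-1}|K|^2$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), use $(t\xi)K=|t|(\xi K)$ and $(\xi+\eta)K\subset\xi K+\eta K$, with the
monotonicity and Minkowski linearity of mixed volumes. For (ii), note that
$A\otimes I_n$ maps $\xi K$ to $(A\xi)K$ and has determinant $(\det A)^n$. In
(iii), $n+1$ of the bodies lie in a common $n$-dimensional subspace. Finally, (iv)
follows from $|s\,e_1K+t\,e_2K|=s^nt^n|K|^2$ for $s,t>0$.
\end{proof}

\section{Merging directions in dimension three}\label{ThreeSection}

In this section $n=3$. By Lemma \ref{BILemma}, the inequality of Theorem
\ref{MainThm} follows from the next result.

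\begin{proposition}\label{MainProp}
For a symmetric convex body $K\subset\R^3$ and $c$ as in \eqref{cDef},
\[
|I_K|\le\Big(\frac4\pi\Big)^3\Big((1-c)\,|K|^2+c\,\frac{|\Pi K|}8\Big).
\]
\end{proposition}

\subsection{Three double directions}

The following identity is essentially Schneider's \cite{Sch70}. We include a proof
in order to fix the constant.

\begin{lemma}\label{PiLemma}
$\V(e_1[2],e_2[2],(e_1+e_2)[2])=|\Pi K|/120$.
\end{lemma}

\begin{proof}
By continuity we may assume that $K$ is a polytope. Denote the outer unit normal of
a facet $F$ by $\nu_F$ and its area by $|F|$. Then
$\Pi K=\sum_F\frac{|F|}2[-\nu_F,\nu_F]$, so
\begin{equation}\label{PiVol}
|\Pi K|=\frac16\sum_{F_1,F_2,F_3}|F_1||F_2||F_3|\,
|\det(\nu_{F_1},\nu_{F_2},\nu_{F_3})|,
\end{equation}
where the sum runs over ordered triples of facets.

For $t_1,t_2,t_3>0$ let $Q:=t_1K\times t_2K\times t_3K\subset\R^9$, and let
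$P(x_1,x_2,x_3):=(x_1-x_3,x_2-x_3)$. Since $K=-K$,
\[
P(Q)=t_1\,e_1K+t_2\,e_2K+t_3\,(e_1+e_2)K .
\]
The coefficient of $t_1^2t_2^2t_3^2$ in $|P(Q)|$ is therefore $6!/2^3=90$ times the
mixed volume in the statement.

Fix $u\in\R^3$ lying in no plane spanned by two facet normals. A fiber of $P|_Q$
has the form $\{x+(y,y,y)\}\cap Q$, where $y$ ranges over a polytope cut out by
inequalities whose normals are facet normals of $K$. By the choice of $u$, the
function $\langle u,y\rangle$ has a unique maximum point on each fiber. A point in
the relative interior of the face $t_1G_1\times t_2G_2\times t_3G_3$ of $Q$ is the
maximum point of its fiber if and only if
\begin{equation}\label{NormalCond}
u\in N(G_1)+N(G_2)+N(G_3),
\end{equation}
where $N(G)$ is the normal cone of $K$ at the face $G$. Thus $P$ maps the union of
the relatively open faces satisfying \eqref{NormalCond} bijectively onto $P(Q)$,
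and
\[
|P(Q)|=\sum t_1^{\dim G_1}t_2^{\dim G_2}t_3^{\dim G_3}\,|P(G_1\times G_2\times G_3)|,
\]
summed over the triples that satisfy \eqref{NormalCond} and have total dimension
six.

The monomial $t_1^2t_2^2t_3^2$ comes from triples of facets. For these,
\eqref{NormalCond} forces the three normals to be linearly independent, and
\[
|P(F_1\times F_2\times F_3)|=|F_1||F_2||F_3|\,|\det(\nu_{F_1},\nu_{F_2},\nu_{F_3})|.
\]
Indeed, both sides equal the volume of
$F_1\times F_2\times F_3+\{(y,y,y):y\in[0,1]^3\}$ in $\R^9$. When the normals are
independent, exactly one of the eight triples $(\pm F_1,\pm F_2,\pm F_3)$ satisfies
\eqref{NormalCond}. By \eqref{PiVol}, the coefficient of $t_1^2t_2^2t_3^2$ is
$\frac68|\Pi K|$. Dividing by $90$ gives the claim.
\end{proof}

\subsection{The merging inequality}

Call six non-zero vectors $\xi_1,\ldots,\xi_6\in\R^2$ \emph{cyclically ordered} if
each $\xi_j$ is parallel to $\xi_{\theta_j}$, where
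$\theta_1\le\cdots\le\theta_6\le\theta_1+\pi$. Write $[ij]:=|\det(\xi_i,\xi_j)|$ and
\begin{align*}
R&:=[16][25][34]+[12][36][45]+[14][23][56],\\
S&:=[12][34][56]+[16][23][45].
\end{align*}
Let $H$ be the sum of the products $[ij][kl][mq]$ over all $15$ partitions of
$\{1,\ldots,6\}$ into three pairs. The quantities $R,S,H$, and the property of being
cyclically ordered, are unchanged by cyclic shifts of the indices.

\begin{lemma}\label{MergeLemma}
For cyclically ordered $\xi_1,\ldots,\xi_6$,
\begin{equation}\label{MergeEq}
\V(\xi_1,\ldots,\xi_6)\le\frac{|K|^2}{20}\,R+\frac{|\Pi K|}{120}\,S,
\qquad\text{and}\qquad H=6R+8S .
\end{equation}
\end{lemma}

\begin{proof}
Each of $\V,R,S,H$ is multiplied by $|t|$ when one vector is multiplied by $t$, and
by $|\det A|^3$ when all vectors are transformed by $A\in GL(2,\R)$. We argue by
induction on the number of distinct lines $\R\xi_j$, and first settle three cases
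directly.

\smallskip\noindent\emph{Case (i): some line occurs at least four times.}
Then $\V=0$ by Lemma \ref{PropLemma} (iii). Every partition into pairs contains a
pair of parallel vectors, so $R=S=H=0$.

\smallskip\noindent\emph{Case (ii): two lines occur, three times each.}
We may assume that the vectors are $(e_1,e_1,e_1,e_2,e_2,e_2)$. Then $R=1$, $S=0$,
$H=6$, and $\V=|K|^2/20$ by Lemma \ref{PropLemma} (iv).

\smallskip\noindent\emph{Case (iii): three lines occur, twice each.}
We may assume that the vectors are $(e_1,e_1,e_1+e_2,e_1+e_2,e_2,e_2)$. Then $R=0$,
$S=1$, $H=8$, and $\V=|\Pi K|/120$ by Lemma \ref{PiLemma}.

\smallskip
In every other case there are at least three distinct lines and one of them occurs
only once. After a cyclic shift it is $\R\xi_2$, so that
$\theta_1<\theta_2<\theta_3$. Also $\theta_3<\theta_1+\pi$, since otherwise there
would be only two lines. After rescaling, $\xi_j=\xi_{\theta_j}$ for all $j$, and
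\[
\xi_2=\alpha\xi_1+\beta\xi_3,\qquad\alpha,\beta>0 .
\]
For $j\ge3$ both $\det(\xi_1,\xi_j)$ and $\det(\xi_3,\xi_j)$ are non-negative. Hence
$[2j]=\alpha[1j]+\beta[3j]$ for $j\geq3$, and this also holds trivially for $j=1$.
Consequently each of $R,S,H$ equals $\alpha$ times its value at
$(\xi_1,\xi_1,\xi_3,\ldots,\xi_6)$ plus $\beta$ times its value at
$(\xi_1,\xi_3,\xi_3,\ldots,\xi_6)$. By Lemma \ref{PropLemma} (i), $\V$ is at most the
same combination of its values. Both new configurations are cyclically ordered and
have one line fewer, so \eqref{MergeEq} follows by induction.
\end{proof}

\subsection{Averaging over the directions}

Take six independent uniform points on the circle $\R/\pi\mathbb Z$. Keep the first
as $\theta_1$, label the others in cyclic order, and evaluate $R,S,H$ at
$\xi_{\theta_1},\ldots,\xi_{\theta_6}$.

\begin{lemma}\label{AvgLemma}
$8\,\E S=c\cdot120/\pi^3$ and $6\,\E R=(1-c)\cdot120/\pi^3$.
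\end{lemma}

\begin{proof}
The six gaps $g_1,\ldots,g_6$ between consecutive points are uniformly distributed
on the simplex $\{g_j\ge0,\ \sum g_j=\pi\}$, with density $5!/\pi^5$ with respect to
$dg_1\cdots dg_5$. Moreover,
\[
S=\sin g_1\sin g_3\sin g_5+\sin g_2\sin g_4\sin g_6 .
\]
Thus $\E S=2\cdot120\,\pi^{-5}f(\pi)$, where $f=\sin*\sin*\sin*1*1*1$ and the
convolutions are taken on $[0,\infty)$. The Laplace transform of $f$ is
\[
\frac1{s^3(1+s^2)^3}=\frac1{s^3}-\frac3s+\frac{3s}{1+s^2}
+\frac{2s}{(1+s^2)^2}+\frac{s}{(1+s^2)^3},
\]
so
\[
f(t)=\frac{t^2}2-3+3\cos t+\frac98\,t\sin t-\frac{t^2}8\cos t,
\qquad f(\pi)=\frac{5\pi^2}8-6 .
\]
This gives $8\,\E S=(10-96/\pi^2)\cdot120/\pi^3$.

The function $H$ does not depend on the labeling. For two independent uniform
angles, $\E|\sin(\theta-\theta')|=2/\pi$. Hence $\E H=15\,(2/\pi)^3=120/\pi^3$, and
the second formula follows from $H=6R+8S$.
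\end{proof}

\subsection{Proofs of Theorem \ref{MainThm} and Corollary \ref{AllCor}}
\label{ThreeFinish}

\begin{proof}[Proof of Proposition \ref{MainProp}]
By Lemmas \ref{VolLemma}, \ref{MergeLemma} and \ref{AvgLemma},
\[
|I_K|\le\frac{64}{120}\Big(|K|^2\cdot6\,\E R+\frac{|\Pi K|}8\cdot8\,\E S\Big)
=\frac{64}{\pi^3}\Big((1-c)|K|^2+c\,\frac{|\Pi K|}8\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
The inequality follows from Lemma \ref{BILemma} and Proposition \ref{MainProp}. A
parallelepiped satisfies $|\Pi K|=8|K|^2$ and $|K|^2\B_{T_K}(0,0)=(\pi/4)^3$, so it
gives equality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{AllCor}]
Apply Lemma \ref{PropLemma} (i) to the last two arguments in Lemma \ref{PiLemma},
and then use parts (iii) and (iv):
\[
\frac{|\Pi K|}{120}\le\V(e_1[4],e_2[2])+2\,\V(e_1[3],e_2[3])+\V(e_1[2],e_2[4])
=\frac{|K|^2}{10}.
\]
Thus $|\Pi K|\le12|K|^2$. The corollary now follows from Theorem \ref{MainThm},
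because $1+c/2=6-48/\pi^2$.
\end{proof}

\subsection{The octahedron}\label{OctSection}

The next computation does not use Lemma \ref{MergeLemma}. It shows that the value
of $c$ in Proposition \ref{MainProp} cannot be lowered.

\begin{proposition}\label{OctProp}
If $K\subset\R^3$ is a linear image of the regular octahedron, then equality holds
in Proposition \ref{MainProp}, and
\[
|I_K|=\Big(\frac94-\frac{12}{\pi^2}\Big)\Big(\frac4\pi\Big)^3|K|^2
>\Big(\frac4\pi\Big)^3|K|^2 .
\]
\end{proposition}

\begin{proof}
The statement is invariant under $GL(3,\R)$. We take
$K=\{x\in[-1,1]^3:|x_1+x_2+x_3|\le1\}$, so that $|K|=16/3$. Let
\[
W:=\{w\in\overline\D^3:|w_1+w_2+w_3|\le1\}.
\]
We claim that $I_K=\frac4\pi W$. The inclusion $I_K\subset\frac4\pi W$ is immediate
from \eqref{IKDef}.

For the converse, let $w$ be an extreme point of $W$ and put $w_4:=-w_1-w_2-w_3$.
At least three of the four numbers $w_j$ have modulus one, since two of smaller
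modulus could be perturbed in opposite directions. Both $K$ and $W$ are invariant
under the linear maps that permute the four coordinates, so we may assume
$w_j=e^{i\theta_j}$ for $j=1,2,3$. These three points do not lie in an open
half-circle. If they did, the component of their sum along the middle one would be
$1+\cos\alpha+\cos\beta$ with $\alpha,\beta\geq0$ and $\alpha+\beta<\pi$, which
exceeds $1$. Therefore, for almost every $\theta$, the three signs
$u_j(\theta):=\mathrm{sgn}\cos(\theta-\theta_j)$ are not all equal, and
$u(\theta)\in K$. For this $u$, the integral in \eqref{IKDef} equals $\frac4\pi w$.
The claim follows by convexity.

Two unit discs whose centers are $2\cos(\psi/2)$ apart intersect in a set of area
$\psi-\sin\psi$. Integrating over $w_1+w_2=-(w_3+w_4)$ in polar coordinates,
\[
|W|=2\pi\int_0^\pi(\psi-\sin\psi)^2\sin\psi\,d\psi=\pi^3-\frac{16\pi}3 .
\]
Substituting into $|I_K|=(4/\pi)^6|W|$ gives the stated formula.

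Finally, for the standard octahedron of volume $4/3$, formula \eqref{PiVol} gives
$|\Pi K|=16=9|K|^2$. Since $1+c/8=\frac94-\frac{12}{\pi^2}$, equality holds in
Proposition \ref{MainProp}.
\end{proof}

\section{The indicatrix of a zonoid}\label{ZonSection}

In this section $n$ is arbitrary. For a list $v=(v_1,\ldots,v_{2n})$ of vectors in
$\R^n$, define the polynomial
\begin{equation}\label{pDef}
p_v(z_1,\ldots,z_{2n}):=\det
\begin{pmatrix}z_1v_1&\cdots&z_{2n}v_{2n}\\ v_1&\cdots&v_{2n}\end{pmatrix}
=\sum_{|J|=n}\pm\,D_JD_{J^c}\prod_{j\in J}z_j .
\end{equation}
Here $D_J$ is the determinant of $(v_j)_{j\in J}$ taken in increasing order, and the
second equality is Laplace's expansion. Put
\[
M(v):=\text{the mean of }|p_v|\text{ on the torus }\{|z_j|=1\},
\qquad N(v):=\sum_{|J|=n}|D_JD_{J^c}| .
\]
Both quantities are unchanged when the vectors are permuted or their signs are
changed. Both are multiplied by $(\det A)^2$ when all vectors are transformed by
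$A\in GL(n,\R)$.

Let $\T_n$ be the set of lists with $D_J\ge0$ for every $J$. Theorems \ref{TPThm}
and \ref{L2Thm} will follow from two inequalities.

\begin{proposition}\label{TPProp}
$M(v)\le(2/\pi)^nN(v)$ for every $v\in\T_n$.
\end{proposition}

\begin{proposition}\label{L2Prop}
$M(v)\le2^{-n/2}N(v)$ for every list $v$.
\end{proposition}

\subsection{Reduction to the polynomial}

Every centered zonoid $Z$ has $h_Z(y)=\E|\langle X,y\rangle|$ for some integrable
random vector $X$. If $Z_1,\ldots,Z_d\subset\R^d$ are generated in this way by
independent random vectors $X_1,\ldots,X_d$, then \cite[Theorem 5.3.2]{Sch14}
\begin{equation}\label{ZonMixed}
V(Z_1,\ldots,Z_d)=\frac{2^d}{d!}\,\E|\det(X_1,\ldots,X_d)| .
\end{equation}

\begin{lemma}\label{RedLemma}
Let $X$ generate the zonoid $Z\subset\R^n$, and let $v=(X_1,\ldots,X_{2n})$ be a list
of independent copies of $X$. Then
\[
|I_Z|=\frac{8^n}{(2n)!}\,\E M(v),\qquad |Z|^2=\frac{4^n}{(2n)!}\,\E N(v).
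\]
\end{lemma}

\begin{proof}
The zonoid $\xi_\theta Z$ is generated by $(X\cos\theta,X\sin\theta)$. Row
operations give
\[
\left|\det\begin{pmatrix}v_j\cos\theta_j\\ v_j\sin\theta_j\end{pmatrix}_{j\le 2n}\right|
=2^{-n}\left|\det\begin{pmatrix}e^{i\theta_j}v_j\\ e^{-i\theta_j}v_j\end{pmatrix}_{j\le2n}\right|
=2^{-n}\,\big|p_v(e^{2i\theta_1},\ldots,e^{2i\theta_{2n}})\big| .
\]
Lemma \ref{VolLemma} and \eqref{ZonMixed} with $d=2n$ now yield
$|I_Z|=4^n\cdot\frac{4^n}{(2n)!}\cdot2^{-n}\,\E M(v)$.

For the second formula, $D_J$ and $D_{J^c}$ are independent, and
$\E|D_J|=n!\,2^{-n}|Z|$ by \eqref{ZonMixed}. Hence
$\E N(v)=\binom{2n}n(n!)^2\,4^{-n}|Z|^2$.
\end{proof}

\subsection{Totally positive lists}

We use two classical facts; see \cite{FZ,Pin}. A matrix is called totally positive
if all of its minors are positive.
\begin{itemize}
\item[(a)] For $0<q<1$, the matrix $(q^{(i-j)^2})_{i,j}$ is totally positive.
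\item[(b)] (Loewner--Whitney) A totally positive square matrix can be written as
$\Lambda E_1\cdots E_r$. Here $\Lambda$ is diagonal with positive entries, and each
$E_l$ differs from the identity in a single non-negative entry adjacent to the
diagonal.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{TPProp}]
We use induction on $n$. The mean of $|z_1-z_2|$ on the torus is $4/\pi$, and its
coefficients have absolute sum $2$. So equality holds whenever $p_v$ is a multiple
of a product of $n$ differences in disjoint pairs of variables. This settles $n=1$.
Let $n\ge2$.

\smallskip\noindent\emph{Step 1: the inequality holds if $v\in\T_n$ and
$v_k=v_{k+1}$ for some $k$.}
If $v_k=0$, both sides vanish. Otherwise, apply an element of $SL(n,\R)$ so that
$v_k=e_1$. Let $\bar v_j\in\R^{n-1}$ be $v_j$ with its first coordinate deleted, and
put
\[
v':=(-\bar v_1,\ldots,-\bar v_{k-1},\bar v_{k+2},\ldots,\bar v_{2n}).
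\]
The maximal minors of $v'$ are the minors $D_J$ of $v$ with $k\in J$ and
$k+1\notin J$, so $v'\in\T_{n-1}$. Columns $k$ and $k+1$ of the matrix in
\eqref{pDef} are supported in rows $1$ and $n+1$. Hence
$p_v=\pm(z_k-z_{k+1})\,p_{v'}$, where $p_{v'}$ is written in the remaining
variables. Therefore $M(v)=\frac4\pi M(v')$ and $N(v)=2N(v')$, and the induction
hypothesis applies.

\smallskip\noindent\emph{Step 2: elementary moves.}
Suppose that the inequality holds for $v\in\T_n$. Let $\tilde v$ be obtained from
$v$ by replacing $v_k$ with $v_k+tv_l$, where $t\geq0$ and $l=k\pm1$. We claim that
$\tilde v\in\T_n$ and that the inequality holds for $\tilde v$.

Let $v^*$ be obtained from $v$ by replacing $v_k$ with $v_l$. Each maximal minor of
$v^*$ is either zero or a maximal minor of $v$, because $l$ is adjacent to $k$. So
$v^*\in\T_n$, and Step 1 applies to it. By multilinearity, $\tilde v\in\T_n$ and
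$p_{\tilde v}=p_v+t\,p_{v^*}$. On $\T_n$ we have $N=\sum D_JD_{J^c}$, which is linear
in each vector. Thus
\[
M(\tilde v)\le M(v)+t\,M(v^*),\qquad N(\tilde v)=N(v)+t\,N(v^*),
\]
and the claim follows.

\smallskip\noindent\emph{Step 3: the general case.}
Regard $v\in\T_n$ as an $n\times2n$ matrix. If its rank is less than $n$, both sides
vanish. Otherwise, multiply it on the right by the $2n\times2n$ matrix in (a). By
the Cauchy--Binet formula the product has all its maximal minors positive, and it
tends to $v$ as $q\to0$. So we may assume that every $D_J$ is positive.

Let $B$ be the $n\times n$ matrix whose column $n+1-i$ is $(-1)^{i-1}e_i$. Then
$\det B=1$. For any $n\times n$ matrix $A$, the maximal minors of $(B\,|\,A)$ are
exactly the minors of $A$ of all orders, together with $1$. After multiplying on
the left by a matrix of positive determinant, $v=(B\,|\,A)$, and $A$ is then totally
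positive. Write $A=\Lambda E_1\cdots E_r$ as in (b).

The list $(B\,|\,\Lambda)$ lies in $\T_n$, and its polynomial is a multiple of
$\prod_{i=1}^n(z_{n+1-i}-z_{n+i})$. Hence it satisfies the inequality. Multiplying
the second block on the right by $E_1,\ldots,E_r$ in turn is a sequence of moves as
in Step 2, and it ends at $v$.
\end{proof}

\subsection{Arbitrary lists}

\begin{proof}[Proof of Proposition \ref{L2Prop}]
Adding a multiple of the lower block of rows in \eqref{pDef} to the upper block
shows that $p_v$ is unchanged when a common constant is added to all the $z_j$. Fix
$J$ with $|J|=n$, and let $\epsilon_j=1$ for $j\in J$ and $\epsilon_j=-1$ for
$j\notin J$. Then
\[
2^n|D_JD_{J^c}|=|p_v(\epsilon_1+1,\ldots,\epsilon_{2n}+1)|
=|p_v(\epsilon_1,\ldots,\epsilon_{2n})|\le N(v).
\]
By the Cauchy--Schwarz inequality and Parseval's identity,
\[
M(v)^2\le\sum_{|J|=n}(D_JD_{J^c})^2
\le N(v)\,\max_J|D_JD_{J^c}|\le2^{-n}N(v)^2 .\qedhere
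\]
\end{proof}

\subsection{Proofs of Theorems \ref{TPThm} and \ref{L2Thm}}

\begin{proof}[Proof of Theorem \ref{TPThm}]
The zonoid $Z$ is generated by $X=\gamma(\tau)$, with $\tau$ uniform in $[0,1]$.
Ordering $2n$ independent copies of $X$ by increasing parameter gives, almost
surely, a list in $\T_n$. By Proposition \ref{TPProp} and Lemma \ref{RedLemma},
$|I_Z|\le(4/\pi)^n|Z|^2$. Lemma \ref{BILemma} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{L2Thm}]
By Proposition \ref{L2Prop} and Lemma \ref{RedLemma}, $|I_Z|\le2^{n/2}|Z|^2$. Apply
Lemma \ref{BILemma}.
\end{proof}

\begin{remark}
If the inequality of Proposition \ref{TPProp} held for all lists, the same argument
would prove Conjecture \ref{BlockiConj} for all zonoids in all dimensions. We do not
know whether it does. For general symmetric bodies, Proposition \ref{OctProp} and
Remark \ref{ClosureRem} show that a lower bound stronger than Theorem
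\ref{SuitaThm} is needed.
\end{remark}

\end{document}
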